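\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\cz{\mathbb{C}}
\def\A{\mathcal{A}}
\def\H{\mathcal{H}}
\def\O{\mathcal{O}}
\def\R{\mathcal{R}}
\def\X{\mathcal{X}}
\def\n{\mathfrak{n}}
\def\Sym{\mathrm{Sym}}
\def\Pf{\mathrm{Pf}}
\def\Sing{\mathrm{Sing}\,}
\def\tot{\mathrm{tot}}
\def\ev{\mathrm{ev}}
\def\eps{\varepsilon}
\def\hO{\widehat\Omega}
\def\Ext{{\textstyle\bigwedge}}

\begin{document}

\begin{center}
{\LARGE \bf The Schottky and Torelli Problems

\vskip 0.3 true cm

for Super Riemann Surfaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1.0 true cm

{\bf Abstract:} The period matrices of supersymmetric compact super Riemann surfaces of genus $g \geq 4$ fill out a nilpotent thickening of the Jacobian locus, the super Schottky locus. We show that near a general even spin curve every even function on the super moduli space which vanishes to order $g+2$ in the odd coordinates is a function of the periods, and that this fails in order $g$ and below. This determines the equations of order at least $g/2$ of each branch of the super Schottky locus. It also shows that the multiplicity of a branch is asymptotic to $2^{2g-3}$, the largest value which parity allows. Taking all even spin structures together, we prove that the super Schottky ideal is generically the $g$-th power of the classical one precisely for $g = 4$ and $g = 5$. As an application we obtain a Torelli theorem: for $g \geq 5$ the periods of a general versal family determine its spin structure, and they determine the family itself modulo terms of order $g-4$ in the odd coordinates.

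\section*{Introduction}

In 1888 Schottky found the equation satisfied by the period matrices of compact Riemann surfaces of genus $4$, and in 1913 Torelli proved that a compact Riemann surface can be recovered from its periods. Since then every period map has raised the same two questions:

\begin{itemize}
\item[(i)] the {\bf Schottky problem}: which equations do the periods satisfy?
\item[(ii)] the {\bf Torelli problem}: how much of an object do its periods remember?
\end{itemize}

This article studies both questions for supersymmetric compact super Riemann surfaces, SUSY curves for short. Their versal families, see \cite{LeBrunRoth} and \cite{Knevel}, have bases of dimension $(3g-3 \,|\, 2g-2)$. Let $\O$ be the local ring of such a base at a curve $C$ with a theta characteristic $L$ without sections, and let $\n$ be its nilradical. The family has a symmetric period matrix $\hO$ with even entries in $\O$. The holomorphic functions of $\hO$ form a subring $\R \subset \O$, and those which vanish identically form an ideal $J_L$ on the Siegel upper half space. Question (i) asks for $J_L$, and question (ii) for $\R$.

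If $I$ is the ideal of the classical Jacobian locus then $I^g \subset J_L \subset I$, because the elements of $I$ become even and nilpotent in $\O$. So $J_L$ defines a thickening of the Jacobian locus. The {\bf super Schottky locus} is the union of these branches over all even $L$. Its ideal is $J^\tot = \bigcap_L J_L$.

\begin{example} In genus $4$ the ideal $I$ is generated by Schottky's function, so $J_L$ is a power of $I$ and only the exponent has to be found. From genus $5$ on the Jacobian locus has codimension at least $3$, and an exponent no longer determines a thickening.
\end{example}

The interest in these ideals comes from super string theory. D'Hoker and Phong \cite{DP2} computed the two-loop measure by integrating over the odd moduli at fixed $\hO$. In higher genus there is no holomorphic projection of the super moduli space onto its body, by Donagi and Witten \cite{DW} and, for all $g \geq 3$, by Corr\^ea, Donagi and Noja \cite{CDN}. The period map still exists, and it is the basis of the construction of the measure by Felder, Kazhdan and Polishchuk \cite{FKP1}.

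The expansion of $\hO$ in the odd moduli is due to D'Hoker and Phong \cite{DP1}; see also \cite{Witten}. Codogni and Viviani \cite{CV} treated its quadratic term as the differential of the period map. Felder, Kazhdan and Polishchuk proved that the super Schottky locus is non-reduced for $g \geq 4$ \cite{FKP1}. In \cite{FKP2} they showed by degeneration that the least power of $I$ in its ideal is the $g$-th for odd $g \geq 5$, and the $(g-1)$-th or $g$-th for even $g$. The comparison with powers of $I$ has been taken up again by Donagi and Noja \cite{DN} in genus $4$ and by Shen \cite{Shen} for $g \geq 5$. The least exponent is $g$ precisely when $I^{g-1}$ generates the top power $\n^{2g-2}$ at a general point. We claim no novelty for this statement or for genus $4$. \\

The quadratic terms of the periods span only about a quarter of $\n^2 / \n^3$, so one might expect $\R$ to be small. We show that the opposite is true. For general $(C, L)$:

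\begin{itemize}
\item $\R$ contains {\bf every} even element of $\n^{g+2}$, but not every even element of $\n^{2k}$ if $2 \leq 2k \leq g$. The even part of $\O$ has rank $2^{2g-3}$ over the classical moduli, and $\R$ has rank at least $2^{2g-3} - g^2 3^{g-1}$. See theorem \ref{image}.
\item The leading forms of the equations in $J_L$ of order $k \geq g/2$ are exactly the kernel of an explicit Pfaffian map, see corollary \ref{equations}.
\item $J^\tot = I^g$ holds for $g = 4, 5$ and for {\bf no} larger genus, see theorem \ref{total}. This solves the super Schottky problem at a general Jacobian of genus $5$.
\item For $g \geq 5$ the periods determine $L$, and they determine the versal family modulo $\n^{g-4}$, see theorem \ref{torelli}.
\end{itemize}

The first result is proved on an elliptic curve with $g-1$ nodes. There the quadratic terms of the periods correspond to the cycles of a complete graph, and the problem in every genus reduces to calculations with at most five nodes. The last two results use the rank four quadrics of Andreotti and Mayer \cite{AM}, on which the relevant Pfaffians turn out to be theta functions.

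We do not determine the equations of $J_L$ of order below $g/2$. For even $g$ the order $g+2$ above is sharp; for odd $g$ the single order $g+1$ is not decided here.

\section{Basic concepts} \label{basics}

Throughout, $C$ is a non-hyperelliptic compact Riemann surface of genus $g \geq 4$ with canonical bundle $K$. We fix a symplectic homology basis $\mathsf A_\mu, \mathsf B_\mu$, with normalized differentials $\omega_\mu$ and period matrix $\Omega$. Furthermore $L$ is a line bundle with $L^{\otimes 2} \simeq K$ and $H^0(L) = 0$. The word {\it general} refers to a dense Zariski open subset of the moduli space of curves or of even spin curves. Both spaces are irreducible \cite{Cornalba}. Put
\[
V := H^0(K \otimes L), \qquad \dim V = 2g-2 .
\]

The pair $(C, L)$ defines a split SUSY curve, whose odd deformations form the space $H^1(L^{-1}) = V^*$. Let $\X$ be its versal supersymmetric family, $\O$ the local ring of the base, and $\n$ the nilradical of $\O$. We write $\O_+$ and $\n_+^m$ for the even parts of $\O$ and $\n^m$.

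On $\X$ there are even multivalued holomorphic functions $\Phi_\mu$, unique up to constants, whose increment along $\mathsf A_\nu$ is $\delta_{\mu\nu}$. Their increments along the $\mathsf B_\nu$ form the symmetric {\it super period matrix} $\hO$, see \cite{Witten}, \cite{CV} or \cite{FKP1}.

Let $\H$ be the local ring of the Siegel upper half space at $\Omega$, and $I \subset \H$ the ideal of the period matrices of the curves near $C$. By Noether's theorem they form a submanifold of dimension $3g-3$ with conormal space
\[
I_2 := \ker\left(\Sym^2 H^0(K) \rightarrow H^0(K^{\otimes 2})\right), \qquad \dim I_2 = \binom{g-2}{2} .
\]
So the leading form of $F \in I^k$ is a holomorphic family of elements of $\Sym^k I_2$.

Choose coordinates $(t, h)$ for $\H$ with $I = (h)$. Then the functions $t(\hO)$ are even coordinates of $\O$. We denote them by $t$ again, and obtain $\O \simeq \cz\{t\} \otimes \Ext V$.

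\begin{defin} The kernel $J_L$ of $\H \rightarrow \O_+$, $F \mapsto F(\hO)$, is called the super Schottky ideal of $L$, and the image $\R$ the period ring. The rank of $\R$ over $\cz\{t\}$ is called the multiplicity of the branch. If no even theta characteristic of $C$ has sections, we put $J^\tot := \bigcap_L J_L$, where $L$ runs through all of them.
\end{defin}

The Szeg\H{o} kernel $S(x,y)$ is the unique meromorphic section of $L \boxtimes L$ whose only pole is a simple one, of residue $1$, along the diagonal. It is skew. An element $Q \in I_2$ is a symmetric section of $K \boxtimes K$ which vanishes on the diagonal. Therefore
\[
\sigma(Q) := Q(x,y) \, S(x,y) \in \Ext^2 V .
\]
We extend $\sigma$ to a homomorphism of algebras with components
\[
\sigma_k : \Sym^k I_2 \rightarrow \Ext^{2k} V ,
\]
and denote its image by $\A$. Up to a constant, $\sigma_k(Q^k)$ is the Pfaffian of the matrix $\left(Q(x_a, x_b) S(x_a, x_b)\right)_{a, b \leq 2k}$.

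The following calculation is a form of the expansion in \cite{DP1}. We include it because part (iii) is needed to all orders.

\begin{lemma}[Odd Schiffer variations] \label{schiffer}
Let $x_1, \dots, x_m \in C$ be distinct points with local coordinates. There is a family of SUSY curves over $\cz^{0|m}$, with coordinates $\eta_a$, which depends holomorphically on these data and has the following properties.
\begin{itemize}
\item[(i)] Up to a universal constant, $\partial / \partial \eta_a \in V^*$ is evaluation at $x_a$.
\item[(ii)] Modulo terms of order $4$ in the $\eta_a$,
\[
\hO_{\mu\nu} \equiv \Omega_{\mu\nu} - 2 \pi \mathrm{i} \sum_{a \neq b} \eta_a \eta_b \, \omega_\nu(x_a) S(x_a, x_b) \omega_\mu(x_b) .
\]
\item[(iii)] If $S(x_1, x_b) = 0$ for all $b > 1$, then $\hO$ is independent of $\eta_1$.
\end{itemize}
\end{lemma}

{\it Proof:} Take superconformal coordinates $(z|\vartheta)$ centred at $x_a$ on the split curve. Reglue a disc around $x_a$ by the superconformal automorphism $1 + \eta_a z^{-1} (\partial_\vartheta - \vartheta \partial_z)$. The Kodaira--Spencer class is that of $z^{-1}$ in $H^1(L^{-1})$, which gives (i).

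Away from the points $x_a$ write $\Phi_\mu = X + \vartheta \psi$, where $X$ is a multivalued function and $\psi$ a section of $L$. The condition at $x_a$ is that
\[
X + \eta_a \psi / z \qquad \text{and} \qquad \psi + \eta_a X' / z
\]
are holomorphic. Since $\eta_a^2 = 0$, this means that $\eta_a X$ and $\eta_a \psi$ are holomorphic at $x_a$, and that $X$ and $\psi$ have at most simple poles there, with residues $-(\eta_a \psi)(x_a)$ and $-(\eta_a X')(x_a)$. From $H^0(L) = 0$ we get $\psi = - \sum_b (\eta_b X')(x_b) S(\cdot, x_b)$. Let $\mathcal B(x,y)$ be the symmetric bidifferential with a double pole on the diagonal and vanishing $\mathsf A$-periods. Then the remaining condition reads
\[
dX = \omega_\mu - \sum_{a \neq b} \eta_a \, (\eta_b X')(x_b) \, S(x_a, x_b) \, \mathcal B(\cdot, x_a) .
\]
Iteration gives its unique solution. Now (ii) follows from $\int_{\mathsf B_\nu} \mathcal B(\cdot, x) = 2 \pi \mathrm{i} \, \omega_\nu(x)$. Under the hypothesis of (iii) all terms with $a = 1$ or $b = 1$ vanish, so $\eta_1$ does not occur in the equation. $\Box$ \\

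For $2g-2$ general points the $\eta_a$ are odd coordinates. So we obtain the known description of the leading terms, compare \cite{CV} and \cite{FKP2}:

\begin{cor} \label{leading} If $F \in I^k$ has leading form $P$, then $F(\hO) \in \n_+^{2k}$, and its class modulo $\n_+^{2k+2}$ is $c^k \sigma_k(P)$ for a universal constant $c \neq 0$.
\end{cor}

\section{Nodal curves} \label{nodal}

In this section we study the algebra $\A$ for a singular spin curve. Put $n := g-1$. Let $E$ be an elliptic curve with coordinate $z$ and Weierstra\ss{} function $\zeta$, and let $L_E$ be a non-trivial line bundle of order $2$ on $E$. Its Szeg\H{o} kernel is $\varphi(x-y)$ for an odd function $\varphi(z) = 1/z + O(z)$.

Choose general points $z_i^+, z_i^-$, $i = 1, \dots, n$, and glue $z_i^+$ to $z_i^-$. This gives a stable curve $C_0$ of genus $g$. Let $L_0$ be the direct image of $L_E$ on $C_0$, and take the dualizing sheaf for $K$. Then $H^0(L_0) = 0$ and $S(x,y) = \varphi(x-y)$. So $V$, $I_2$, $\sigma$ and $\A$ are defined as before.

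The space $V$ consists of the sections of $L_E$ with at most simple poles at the $2n$ points. It has the basis $e_i^\pm := \pm \varphi(z - z_i^\pm)$, and therefore
\[
V = U_1 \oplus \dots \oplus U_n, \qquad U_i := \langle e_i^+, e_i^- \rangle .
\]
We write products in $\Ext V$ by juxtaposition and let $v_i$ be a generator of $\Ext^2 U_i$. For $i \neq j$ put
\begin{equation} \label{mij}
a_{ij} := \sum_{\eps, \eps' = \pm} \eps \eps' \, \zeta(z_i^\eps - z_j^{\eps'}), \qquad m_{ij} := \frac{1}{a_{ij}} \sum_{\eps, \eps' = \pm} \varphi(z_i^\eps - z_j^{\eps'}) \, e_i^\eps e_j^{\eps'} .
\end{equation}
For general points $a_{ij} \neq 0$. Both $a_{ij}$ and $m_{ij}$ change sign when $i$ and $j$ are exchanged.

\begin{lemma} \label{cycles} $\dim I_2 = \binom{g-2}{2}$, and $\A$ is generated by the triangles
\[
T_{ijk} := m_{ij} + m_{jk} + m_{ki} .
\]
\end{lemma}

{\it Proof:} After division by $dz$, a basis of $H^0(K)$ is given by $1$ and the functions $w_i := \zeta(z - z_i^+) - \zeta(z - z_i^-)$. Write a symmetric tensor as
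\[
Q(x,y) = \sum_{i,j} Q_{ij} \, w_i(x) w_j(y) + \sum_i Q_i \left(w_i(x) + w_i(y)\right) + Q_0 .
\]
The function $Q(z,z)$ has no poles iff $Q_{ii} = 0$ and
\begin{equation} \label{residue}
Q_i + \sum_{j \neq i} Q_{ij} \, w_j(z_i^\pm) = 0
\end{equation}
for all $i$ and both signs. In that case it vanishes for exactly one value of $Q_0$. Since $w_j(z_i^+) - w_j(z_i^-) = a_{ij}$, the map $Q \mapsto (c_{ij}) := (a_{ij} Q_{ij})$ identifies $I_2$ with the skew matrices whose rows sum to zero. This is the cycle space of the complete graph on $n$ vertices. It has dimension $\binom{n-1}{2}$ and is spanned by triangles.

The coefficients of $\sigma(Q)$ are read off from its double residues. For $i \neq j$ the double residue at $(z_i^\eps, z_j^{\eps'})$ is $\eps \eps' Q_{ij} \varphi(z_i^\eps - z_j^{\eps'})$. For $i = j$ it is zero by (\ref{residue}). Hence $\sigma(Q) = \sum_{i<j} c_{ij} m_{ij}$. $\Box$

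\begin{prop} \label{ideal} For any distinct $i, j, k$ the algebra $\A$ contains all even multiples of $v_i v_j v_k$.
\end{prop}

For the proof we need

\begin{lemma} \label{local} The following statements hold, and so do those obtained from them by permuting the indices, whenever the indices involved exist.
\begin{itemize}
\item[(i)] The tensor $m_{12} \in U_1 U_2$ is non-degenerate.
\item[(ii)] $U_1 U_2 U_3 U_4 = \sum m_{ij} U_k U_l$, where the sum is over $\{i,j,k,l\} = \{1,2,3,4\}$.
\item[(iii)] $\A$ contains $v_1 v_2 v_3$, $\ v_1 v_2 v_3 v_4$ and the space $v_1 v_2 v_3 U_4 U_5$.
\end{itemize}
\end{lemma}

{\it Proof:} Each statement will follow from the fact that certain products of the $m_{ij}$ have maximal rank. This is an open condition which is invariant under changes of basis in the $U_i$. The positions of the points form an irreducible variety, so we may check each condition in a limit of our choice. \\

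{\it Step I: limits.} Multiplying all $z_i^\pm$ by a small number replaces both $\varphi(x-y)$ and $\zeta(x-y)$ in (\ref{mij}) by $1/(x-y)$. We then use two further limits.

We call the index $i$ a {\it cusp} if $z_i^+$ and $z_i^-$ both tend to a point $z_i$. After a change of basis of $U_i$, the two evaluations in $m_{ij}$ become the value and the derivative at $z_i$, and the difference in $a_{ij}$ becomes the derivative. We call $i$ {\it wide} if $z_i^+ = p$ and $z_i^- \rightarrow \infty$. Then the two evaluations become the value at $p$ and the coefficient of $1/x$ at infinity, and the difference becomes the value at $p$. At most one index will be wide.

Constant factors can be absorbed in the bases $\psi_i = (e_i, f_i)^T$ of the $U_i$. If $j$ is a cusp, we obtain $m_{ij} = \psi_i^T M_{ij} \psi_j$ with
\begin{equation} \label{limit}
M_{ij} = \begin{pmatrix} d^2 & d \\ -d & -2 \end{pmatrix}, \ d = z_i - z_j, \qquad \text{resp.} \qquad M_{ij} = \begin{pmatrix} d & 1 \\ d^2 & 0 \end{pmatrix}, \ d = p - z_j ,
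\end{equation}
if $i$ is a cusp resp. wide. These matrices are invertible, which proves (i).

Fix a cusp $k$ and translate so that $z_k = 0$. For every other cusp $i$ put $u_i := 1/z_i$ and $(\alpha_i, \beta_i)^T := M_{ki} \psi_i$. Then
\begin{equation} \label{basis}
m_{ki} = e_k \alpha_i + f_k \beta_i, \qquad e_i = 2 u_i^2 \alpha_i - u_i \beta_i, \qquad f_i = u_i \alpha_i - \beta_i .
\end{equation}
Substitution into (\ref{limit}) gives, for cusps $i, j \neq k$,
\begin{equation} \label{mji}
m_{ji} = 2 (u_i^2 - 3 u_i u_j + u_j^2) \, \alpha_j \alpha_i + (3 u_j - u_i) \, \alpha_j \beta_i + (3 u_i - u_j) \, \beta_j \alpha_i - 2 \beta_j \beta_i .
\end{equation}

{\it Step II: proof of (ii).} Take four cusps and $k = 4$. Identify $U_1, \dots, U_4$ with $\cz^2 = \langle \alpha, \beta \rangle$ by $\alpha_i \mapsto \alpha$, $\beta_i \mapsto \beta$, $e_4 \mapsto \beta$, $f_4 \mapsto -\alpha$. Then $m_{41}$, $m_{42}$ and $m_{43}$ become the skew tensor. So the quotient of $U_1 U_2 U_3 U_4$ by their multiples is the space of binary quartics in $\alpha$ and $\beta$. By (\ref{mji}) the multiples of $m_{ji}$ map onto the multiples of
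\[
(u_i^2 - 3 u_i u_j + u_j^2) \, \alpha^2 + (u_i + u_j) \, \alpha \beta - \beta^2 .
\]
The roots of this quadratic form are $\beta / \alpha = \frac12 (u_i + u_j) \pm \frac{\sqrt5}{2} (u_i - u_j)$. For general $u_1, u_2, u_3$ the forms belonging to $m_{21}$ and $m_{31}$ are therefore coprime, and their multiples span all quartics. \\

{\it Step III: proof of (iii).} Let $\{i,j,k\} = \{1,2,3\}$. For $l \neq i, j$ put $\tau_l := m_{lj} - m_{li}$, so that $T_{ilj} = \tau_l + m_{ji}$. With respect to the four-dimensional space $U_i \oplus U_j$ the element $\tau_l$ has degree $1$ and $m_{ji}$ has degree $2$. Moreover $\tau_k^3 = 0$. Hence, for all positions of the points,
\begin{equation} \label{saturate}
T_{ikj}^3 = 3 \tau_k^2 m_{ji}, \qquad T_{ikj}^2 T_{i4j}^2 = \tau_k^2 \tau_4^2, \qquad T_{ikj}^2 T_{i4j} T_{i5j} = \tau_k^2 \tau_4 \tau_5 .
\end{equation}
These elements of $\A$ lie in $\cz \, v_1 v_2 v_3$, in $\cz \, v_1 v_2 v_3 v_4$ and in $v_1 v_2 v_3 U_4 U_5$ respectively.

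Let $1, 2, 3$ be cusps and $z_k = 0$. By (\ref{basis}),
\[
\tau_k^2 = -2 \, e_k f_k \, (\alpha_j - \alpha_i)(\beta_j - \beta_i) .
\]
So in a product with $\tau_k^2$ we may put $\alpha_i = \alpha_j =: \alpha$ and $\beta_i = \beta_j =: \beta$, and $\tau_k^2 \alpha \beta$ is a non-zero multiple of $v_1 v_2 v_3$. Under this substitution (\ref{mji}) becomes $4 (u_j - u_i) \alpha \beta \neq 0$. Thus $v_1 v_2 v_3 \in \A$.

Put $\gamma := 2 (u_i + u_j) \alpha - \beta$. By (\ref{limit}) and (\ref{basis}) the same substitution turns $\tau_l / (u_j - u_i)$ into
\begin{equation} \label{tau}
\begin{array}{ll}
z_l \left[ e_l \, (z_l \gamma - 3 \alpha) - f_l \, \gamma \right] & \text{if $l$ is a cusp,} \\[1ex]
e_l \, (p \gamma - \alpha) + f_l \left( (p^2 - z_i z_j) \gamma + 2 (z_i + z_j - 2p) \alpha \right) & \text{if $l$ is wide.}
\end{array}
\end{equation}
The first expression has a non-zero square. Taking $4$ to be a cusp, we get $v_1 v_2 v_3 v_4 \in \A$.

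Finally let $4$ be wide and $5$ a cusp. By (\ref{tau}) the third element in (\ref{saturate}) is a non-zero multiple of $v_1 v_2 v_3 \, \psi_4^T Y_k \psi_5$, where
\[
Y_k = \begin{pmatrix} 3p - z_5 & 1 \\ 2 z_5 (z_i + z_j - 2p) + 3 (p^2 - z_i z_j) & -2 (z_i + z_j - 2p) \end{pmatrix} .
\]
We also have $v_1 v_2 v_3 \, m_{45} = v_1 v_2 v_3 \, T_{145} \in \A$. It remains to show that $Y_1, Y_2, Y_3, M_{45}$ are linearly independent.

To compare them, translate so that $p = 0$ instead of $z_k = 0$. Then add $z_5$ times the second column to the first in all four matrices. They become
\[
\begin{pmatrix} -2 z_k & 1 \\ z_k (z_i + z_j) - 3 z_i z_j & -2 (z_i + z_j) \end{pmatrix}, \ k = 1, 2, 3, \qquad \text{and} \qquad \begin{pmatrix} 0 & 1 \\ z_5^2 & 0 \end{pmatrix} .
\]
For $(z_1, z_2, z_3, z_5) = (1, 2, 3, 4)$ these are the independent matrices
\[
\begin{pmatrix} -2 & 1 \\ -13 & -10 \end{pmatrix}, \quad \begin{pmatrix} -4 & 1 \\ -1 & -8 \end{pmatrix}, \quad \begin{pmatrix} -6 & 1 \\ 3 & -6 \end{pmatrix}, \quad \begin{pmatrix} 0 & 1 \\ 16 & 0 \end{pmatrix} . \quad \Box
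\]

{\it Proof of proposition \ref{ideal}:} Let $v := v_1 v_2 v_3$ and $V' := U_4 \oplus \dots \oplus U_n$. Consider the space
\[
W := \left\{ w \in \Ext^\ev V' \ \middle| \ v w \in \A \right\} .
\]
We have to show that $W = \Ext^\ev V'$. By lemma \ref{local} (iii), $W$ contains all elements of degree $0$ and $2$. For $l, l' \geq 4$ we have $v \, m_{ll'} = v \, T_{1ll'}$, so $W$ is stable under multiplication by $m_{ll'}$.

By induction on the degree it now suffices to show that every monomial of degree at least $4$ in $\Ext V'$ lies in the ideal generated by these $m_{ll'}$. Suppose the monomial contains some $v_l$. Then it also contains a vector from another space $U_{l'}$, and $v_l U_{l'} = m_{ll'} U_l$ by lemma \ref{local} (i). Otherwise it contains vectors from four different spaces $U_l$, and lemma \ref{local} (ii) applies. $\Box$

\section{A single spin structure} \label{single}

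In this section we return to smooth curves and describe the period ring.

\begin{theorem}[The period ring] \label{image} Let $(C, L)$ be a general even spin curve of genus $g \geq 4$.
\begin{itemize}
\item[(i)] {\bf High orders:} If $2k \geq g+2$, then $\sigma_k$ is surjective and
\[
I^k \R = \n_+^{2k} .
\]
In particular every even element of $\n^{g+2}$ is a holomorphic function of $\hO$.
\item[(ii)] {\bf Low orders:} If $2 \leq 2k \leq g$, then $\n_+^{2k} \not\subset \R$.
\item[(iii)] {\bf Multiplicity:} The rank $\mu$ of $\R$ satisfies
\[
2^{2g-3} - g^2 3^{g-1} \ \leq \ \mu \ \leq \ 2^{2g-3} - 2^{g-2} .
\]
\end{itemize}
\end{theorem}

{\it Proof:} (i) Consider first the nodal curve of section \ref{nodal}. By proposition \ref{ideal}, an even monomial in the $e_i^\pm$ lies in $\A$ unless it is divisible by at most two of the $v_i$. Such a monomial has degree at most $n + 2 = g + 1$. The number of these monomials is at most
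\[
3^n + n \, 3^{n-1} + \binom{n}{2} 3^{n-2} \leq g^2 3^{g-1} .
\]
So for $(C_0, L_0)$ we have
\begin{equation} \label{ranks}
\sigma_k \text{ is surjective for } 2k \geq g+2, \qquad \dim \A \geq 2^{2g-3} - g^2 3^{g-1} .
\end{equation}

The pair $(C_0, L_0)$ is the special fibre of a flat family of curves and torsion-free sheaves over a disc whose other fibres are smooth spin curves, see \cite{Cornalba} and \cite{Jarvis}. Since $L_0$ has no cohomology, neither have the nearby theta characteristics. Hence they are even, and their Szeg\H{o} kernels vary holomorphically away from the nodes. The spaces $V$ form a vector bundle because $H^1(K \otimes L_0) = 0$. The spaces $I_2$ form a vector bundle because their dimension at $C_0$ is minimal by lemma \ref{cycles}.

Trivialize the bundle of the spaces $V$ by evaluation at $2g-2$ general sections $x_a$ of the family. Then $\sigma(Q)$ is the skew matrix with entries $Q(x_a, x_b) S(x_a, x_b)$, which is holomorphic on the disc. So the ranks of the $\sigma_k$ are lower semicontinuous, and (\ref{ranks}) holds for nearby smooth fibres. It is a Zariski open condition on smooth spin curves, so it holds for the general one.

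Let $2k \geq g+2$. By corollary \ref{leading} and Nakayama's lemma, $\n_+^{2k} = I^k \R + \n_+^{2k+2}$. Since $\n^{2g-1} = 0$, descending induction on $k$ gives $I^k \R = \n_+^{2k}$. \\

(ii) For general $(C, L)$ the Scorza curve $\{S = 0\} \subset C \times C$ is smooth \cite{FV}. So for general $x \in C$ the section $S(x, \cdot)$ of $L(x)$ has $g$ distinct zeros. Their sum $\Gamma$ does not contain $x$, and
\[
h^0\left(K \otimes L \, (-x - \Gamma)\right) = h^0\left(K(-2x)\right) = g-2 .
\]
Hence the evaluations at $x$ and at the points of $\Gamma$ span a subspace of $V^*$ of dimension $g$. Choose a basis of it which consists of the evaluations at $x_1 := x$ and at points $x_2, \dots, x_g$ of $\Gamma$.

Let these points vary holomorphically with the spin curve, keeping $S(x_1, x_b) = 0$. Lemma \ref{schiffer} gives a family over a germ $Z$ of dimension $(3g-3 \,|\, g)$. By part (i) of that lemma, $Z$ is embedded in the base of $\X$. By part (iii), all elements of $\R$, and in particular the coordinates $t$, restrict to functions on $Z$ which are independent of $\eta_1$. For $2 \leq 2k \leq g$ the function $\eta_1 \cdots \eta_{2k}$ on $Z$ is the restriction of an element of $\n_+^{2k}$. This element does not lie in $\R$. \\

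(iii) Restriction to $Z$ maps $\O_+ / \R$ onto the free $\cz\{t\}$-module generated by the even monomials in $\eta_1, \dots, \eta_g$ which contain $\eta_1$. There are $2^{g-2}$ of them, and this gives the upper bound.

Choose homogeneous polynomials in $h$ whose leading forms are mapped by $\sigma$ to a basis of $\A$. By corollary \ref{leading} their values at $\hO$ are independent over $\cz\{t\}$. So $\mu \geq \dim \A$, and (\ref{ranks}) gives the lower bound. $\Box$ \\

If $F \in I^k$ lies in $J_L$, then $\sigma_k$ annihilates its leading form. The converse is not automatic, because the higher terms of $F(\hO)$ must be cancelled as well. Theorem \ref{image} shows that in the upper half they always can be.

\begin{cor}[Equations of a branch] \label{equations} Let $(C, L)$ be general and $2k \geq g$. A holomorphic family $P$ of elements of $\Sym^k I_2$ is the leading form of an element of $J_L \cap I^k$ iff $\sigma_k(P)$ vanishes identically. If $2k \geq g+2$, then $(I^k + J_L) / (I^{k+1} + J_L)$ is free over $\cz\{t\}$ of rank $\binom{2g-2}{2k}$.
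\end{cor}

{\it Proof:} Let $F \in I^k$ have leading form $P$, and assume $\sigma_k(P) = 0$. Then $F(\hO)$ lies in $\n_+^{2k+2} = I^{k+1} \R$. So $F - F' \in J_L$ for some $F' \in I^{k+1}$. The converse is corollary \ref{leading}. For $2k \geq g+2$ the quotient in question is $I^k \R / I^{k+1} \R = \n_+^{2k} / \n_+^{2k+2}$. $\Box$

\section{All spin structures} \label{all}

In this section $C$ is general, and we compare the branches belonging to its even theta characteristics. We label them by the even characteristics $\delta$ and write $L_\delta$, $S_\delta$, $V_\delta$ and $\sigma_\delta$. The formula
\[
\Pf_\delta(Q) := \sigma_\delta(Q)^{g-1} \in \Ext^{2g-2} V_\delta \simeq \cz
\]
defines a form of degree $g-1$ on $I_2$, up to a constant factor. It is non-zero by theorem \ref{image} (i).

Let $A$ be a line bundle of degree $d$ with sections $s_0, s_1$ without common zero. Let $r_0, r_1$ be independent sections of $B := K \otimes A^{-1}$. Put $[s](x,y) := s_0(x) s_1(y) - s_1(x) s_0(y)$, and define $[r]$ in the same way. Then
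\[
Q_A := [r] \, [s] \in I_2
\]
is a quadric of rank at most four. We may assume that $s_0$ has simple zeros $y_1, \dots, y_d$.

\begin{lemma} \label{pencil} The sections $w_c := s_0 \, S_\delta(\cdot, y_c)$ form a basis of $H^0(A \otimes L_\delta)$, and
\[
\sigma_\delta(Q_A) = \sum_{c=1}^d \lambda_c \, (r_0 w_c) \wedge (r_1 w_c)
\]
with constants $\lambda_c \neq 0$ which do not depend on $\delta$. In particular $\sigma_\delta(Q_A)^{d+1} = 0$.
\end{lemma}

{\it Proof:} Since $L_\delta$ has no cohomology, evaluation at $y_1, \dots, y_d$ is an isomorphism from $H^0(A \otimes L_\delta)$ to $\cz^d$. We have $w_c(y_{c'}) = 0$ for $c' \neq c$, and $w_c(y_c) = s_0'(y_c)$. The section $[s](x,y) S_\delta(x,y)$ is holomorphic and equals $s_1(y_c) w_c(x)$ at $y = y_c$. So it is $\sum_c \lambda_c w_c(x) w_c(y)$ with $\lambda_c = s_1(y_c) / s_0'(y_c)$. Now multiply by $[r]$. $\Box$ \\

Let $\theta$ be Riemann's theta function and $\Theta$ its divisor. We use the following classical facts, see \cite{ACGH} and \cite{Igusa}. Let $g \geq 5$.

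\begin{itemize}
\item $\Sing \Theta$ is irreducible of dimension $g-4$. Its points $z$ correspond to the bundles $A$ of degree $g-1$ with $h^0(A) \geq 2$, in such a way that $A \otimes B^{-1}$ corresponds to $2z$.
\item For general $z$ both $A$ and $B$ are pencils without base points, and $Q_A$ is proportional to the quadratic term $Q_z$ of $\theta$ at $z$.
\item The functions $\theta_\delta(2z)$, $\delta$ even, form a basis of the even sections of $\O(4 \Theta)$. They have no common zero.
\end{itemize}

\begin{prop}[Pfaffians as theta functions] \label{theta} Let $g \geq 5$. Near a general point of $\Sing \Theta$,
\[
\Pf_\delta(Q_z) = c_\delta \, R(z) \, \theta_\delta(2z)
\]
with constants $c_\delta \neq 0$ and a nowhere vanishing function $R$ which does not depend on $\delta$.
\end{prop}

{\it Proof:} By lemma \ref{pencil}, $\Pf_\delta(Q_A)$ is the wedge product of the $2g-2$ sections $r_0 w_c$ and $r_1 w_c$, times a non-zero factor independent of $\delta$. If $\theta_\delta(2z) = 0$, then $H^0(A \otimes L_\delta \otimes B^{-1}) \neq 0$. These sections are then dependent by the base point free pencil trick, and both sides vanish. So assume $\theta_\delta(2z) \neq 0$.

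We use Fay's identity (\cite{Fay}, corollary 2.19). For pairwise distinct points $p_1, \dots, p_m, q_1, \dots, q_m$ it states that
\[
\det S_\delta(p_a, q_b) = \frac{\theta_\delta\left(\sum p_a - \sum q_b\right)}{\theta_\delta(0)} \cdot \Pi ,
\]
where $\Pi \neq 0$ is a quotient of products of prime forms and is independent of $\delta$.

Choose a differential $\omega$ with simple zeros $\kappa_1, \dots, \kappa_{2g-2}$. The sections $\omega \, S_\delta(\cdot, \kappa_b)$ form a basis of $V_\delta$, which we use to trivialize $\Ext^{2g-2} V_\delta$. Let $D_0$ and $D_1$ be the divisors of $r_0$ and $r_1$. For general bases of the two pencils, the points of $D_0$ and $D_1$, the $y_c$ and the $\kappa_b$ are all distinct.

Evaluate both sets of $2g-2$ sections at the points of $D_0 + D_1$. For the sections $r_0 w_c, r_1 w_c$ the determinant splits into two blocks. Apart from factors independent of $\delta$, these are the determinants in Fay's identity for $D_0 - \sum y_c$ and for $D_1 - \sum y_c$. For the basis $\omega \, S_\delta(\cdot, \kappa_b)$ we get the determinant for $D_0 + D_1 - \sum \kappa_b$. All three divisors have the class of $B \otimes A^{-1}$, which corresponds to $-2z$.

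Translating the argument of $\theta_\delta$ by a period multiplies it by a sign and by an exponential which is independent of $\delta$. So the quotient of the two determinants is $\theta_\delta(2z) / \theta_\delta(0)$, times a locally constant sign and a non-zero factor independent of $\delta$. $\Box$

\begin{cor} \label{span} If $g \geq 5$, then no two of the forms $\Pf_\delta$ are proportional. If $g = 5$, they span all quartic forms on $I_2$.
\end{cor}

{\it Proof:} The $\theta_\delta(2z)$ are sections of an ample line bundle and have no common zero. So they are not all proportional on $\Sing \Theta$, which is irreducible, compact and of positive dimension. By proposition \ref{theta}, some pair of the $\Pf_\delta$ is not proportional. The monodromy group $Sp(2g, \mathbb F_2)$ acts doubly transitively on the even characteristics \cite{Igusa}. So the space of curves with two distinct even theta characteristics is irreducible. Proportionality is a closed condition on it, and therefore fails for every pair on a general curve.

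Now let $g = 5$. For $u \in \cz^5$ the function
\[
H_u(z) := \left. \partial_\eps^4 \left( \theta(z + \eps u) \, \theta(z - \eps u) \right) \right|_{\eps = 0}
\]
is a section of $\O(2 \Theta)$, and it is even. On $\Sing \Theta$ it is a constant multiple of $Q_z(u)^2$. So the span of the $\theta_\delta(2z)$ on $\Sing \Theta$ contains all products $Q_z(u)^2 Q_z(u')^2$.

The canonical curve is the complete intersection of the three quadrics of a basis of $I_2$. Hence the linear forms $Q \mapsto Q(u)$ are dense in $I_2^*$, and the products above span all quartic forms in $Q_z$. The $Q_z$ fill a dense part of the discriminant quintic in $\mathbb P(I_2) = \mathbb P^2$, which is smooth for general $C$ \cite{ACGH}. No quartic vanishes on it. By proposition \ref{theta} the $\Pf_\delta$ therefore span a space of dimension at least $15$. This is the dimension of the space of ternary quartics. $\Box$

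\begin{theorem}[The super Schottky ideal] \label{total} At the period matrix of a general curve of genus $g \geq 4$, the equality $J^\tot = I^g$ holds iff $g \leq 5$.
\end{theorem}

{\it Proof:} Let $g = 4$ or $g = 5$. The forms $\Pf_\delta$ span all forms of degree $g-1$ on $I_2$. For $g = 4$ this holds because $\dim I_2 = 1$, and for $g = 5$ by corollary \ref{span}. So $\bigoplus_\delta \sigma_\delta$ is injective on $\Sym^{g-1} I_2$. Multiplication by a non-zero element of $I_2$ is injective in $\Sym \, I_2$, so $\bigoplus_\delta \sigma_\delta$ is injective in all lower degrees too. The same holds for all curves near $C$. By corollary \ref{leading}, an element of $J^\tot \cap I^k$ with $k \leq g-1$ then lies in $I^{k+1}$. Hence $J^\tot = I^g$.

Let $g \geq 6$. By Brill--Noether theory \cite{ACGH} the general curve has a pencil $A$ without base points of degree $d = \lfloor (g+3)/2 \rfloor \leq g-2$, which deforms holomorphically with the curve. Moreover $h^0(K \otimes A^{-1}) \geq 2$. So there is $F \in I \setminus I^2$ whose leading form is a quadric $Q_A$ at every curve near $C$. By lemma \ref{pencil}, $\sigma_\delta(Q_A)^{g-1} = 0$ for all $\delta$. By corollary \ref{leading}, $F^{g-1}(\hO)$ lies in $\n^{2g} = 0$ on every branch. Thus $F^{g-1} \in J^\tot \setminus I^g$. $\Box$ \\

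On a single branch much smaller orders occur. By corollary \ref{equations} the form $Q_A^{d+1}$ from this proof is the leading form of an equation in $J_L$, of order $\lfloor (g+5)/2 \rfloor$.

\begin{theorem}[Torelli theorem] \label{torelli} Let $g \geq 5$, and let $\X$ be the versal family at a general even spin curve $(C, L)$. Let $\X'$ be a second family of SUSY curves of genus $g$ over the same germ, with an even spin structure and a symplectic homology basis. Assume that $\X$ and $\X'$ have the same super period matrix. Then the special fibre of $\X'$ is $(C, L)$, and $\X'$ is isomorphic to $\X$ modulo $\n^{g-4}$.
\end{theorem}

Here we assume, as always, that the theta characteristic of $\X'$ has no sections, so that its period matrix is defined. \\

{\it Proof:} By the classical Torelli theorem the special fibre of $\X'$ is $(C, L')$ for some $L'$. Its homology basis is that of $C$ up to a sign, which does not affect the periods. By versality $\X'$ is a pullback of the versal family at $(C, L')$, and so $J_{L'} \subset J_L$.

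An element of $I^{g-1}$ lies in $J_L$ iff $\sigma_{g-1}$ annihilates its leading form, and the same holds for $L'$. So the kernel of $\sigma_{g-1}$ for $L'$ is contained in that for $L$. The two Pfaffians are therefore proportional, and $L' = L$ by corollary \ref{span}.

Thus $\X'$ is the pullback of $\X$ by an endomorphism $\Psi$ of $\O$ which fixes $\R$ pointwise. In particular $\Psi$ fixes the coordinates $t$. This proves the theorem for $g = 5$.

Let $g \geq 6$ and $N := 2g-2$. Let $m$ be the even number among $g+2$ and $g+3$; then $m < N$. By theorem \ref{image} (i), $\Psi$ fixes all monomials $\eta_P$ in the odd coordinates of even degree $|P| \geq m$. So the linear part of $\Psi$ acts as the identity on $\Ext^m V$ and on $\Ext^{m+2} V$. It preserves all $m$-dimensional subspaces, so it is a scalar $c$, and $c^m = c^{m+2} = 1$ gives $c = \pm 1$. The automorphism $\eta \mapsto -\eta$ of the base lifts to the parity automorphism of $\X$. We may therefore assume $c = 1$.

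Write $\Psi(\eta_a) = \eta_a + D_a + \dots$, where the $D_a$ have degree $r \geq 3$ in $\eta$ and the dots have higher degree. We claim that all $D_a$ vanish if $r \leq N - m$. The derivation $D$ with $D \eta_a = D_a$ annihilates all $\eta_P$ with $|P| = m$.

Suppose that $D_a$ contains a monomial $\eta_Y$ with $a \notin Y$. Choose $P$ with $|P| = m$ which contains $a$ and is disjoint from $Y$. Then the monomial $\eta_{Y \cup P \setminus \{a\}}$ occurs in $D \eta_P$ only through $D_a$, which is a contradiction. Hence $D_a = \eta_a E_a$, where $E_a$ is even and does not involve $\eta_a$, and $D \eta_P = \eta_P \sum_{a \in P} E_a$.

Fix $Y$ with $|Y| = r-1$. For $a \notin Y$ let $c_a$ be the coefficient of $\eta_Y$ in $E_a$. Then $\sum_{a \in P} c_a = 0$ for every set $P$ of $m$ indices outside $Y$. There are $N - r + 1 > m$ indices outside $Y$, so all $c_a$ vanish. This proves the claim.

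Since $N - m \geq g-5$, induction on $r$ shows that $\Psi$ is the identity modulo $\n^{g-4}$. $\Box$ \\

Some nilpotent ambiguity in theorem \ref{torelli} is unavoidable. Adding elements of $\Ext^{2g-3} V$ to the odd coordinates gives $(2g-2)^2$ parameters, while invariance of the periods imposes only $\binom{g-2}{2}$ linear conditions on them.

\end{document}
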